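\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{restated}{Theorem 1}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Rico}{\mathring{Ric}}

\title[Shrinking solitons with pinched half Weyl tensor]{A short proof of rigidity for four-dimensional shrinking Ricci solitons with pinched half Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Ribeiro and Zhou proved that a pointwise inequality for one half of the Weyl tensor forces a complete four-dimensional gradient shrinking Ricci soliton to be Einstein or a finite quotient of $\mathbb{R}^4$, $\mathbb{S}^3\times\mathbb{R}$ or $\mathbb{S}^2\times\mathbb{R}^2$. Their argument reduces the problem to two earlier classification theorems. We give a short proof that needs neither. Using Hamilton's curvature equations and an elementary Liouville lemma, we show directly that the Ricci tensor is parallel.
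\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{gradient shrinking Ricci soliton} is a connected Riemannian manifold $(M^n,g)$ together with a smooth function $f$ such that
\begin{equation}\label{soliton}
Ric+Hess\,f=\frac12\,g.
\end{equation}
These spaces generate self-similar Ricci flows and serve as models for singularities \cite{Ham95}. The complete ones are classified in dimensions two and three; see \cite{Ham95,CCZ} and the references there.

In dimension four, many classification results involve the Weyl tensor, which splits as $W=W^+\oplus W^-$ once an orientation is chosen. The case $W=0$ was settled in \cite{ELM,NW,Zhang,PW,MS}, the case $W^+=0$ by Chen and Wang \cite{CW} and by Cao and Chen \cite{CC}, and the case $\delta W^+=0$ by Wu, Wu and Wylie \cite{WWW}. Catino \cite{Catino} replaced the vanishing of $W$ by a pinching condition. The purpose of this article is to give a simple proof of the following main theorem of Cao, Ribeiro and Zhou \cite[Theorem 1]{CRZ}, in which $\Rico$ is the traceless Ricci tensor and $\odot$ is the Kulkarni--Nomizu product.

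\begin{theorem}\label{main}
Let $(M^4,g,f)$ be a complete oriented gradient shrinking Ricci soliton. Suppose that, for one choice of sign,
\begin{equation}\label{pinch}
|W^\pm|^2-\sqrt6\,|W^\pm|^3\ \geq\ \frac12\big\langle(\Rico\odot\Rico)^\pm,W^\pm\big\rangle\qquad\text{on }M.
\end{equation}
Then $M$ is
\begin{enumerate}
\item[(i)] an Einstein manifold, or
\item[(ii)] a finite quotient of the Gaussian soliton $\mathbb{R}^4$, of $\mathbb{S}^3\times\mathbb{R}$, or of $\mathbb{S}^2\times\mathbb{R}^2$.
\end{enumerate}
\end{theorem}

The proof in \cite{CRZ} uses the Weitzenb\"ock formula for $|W^+|^2$ from \cite{CT,Wu} to show that $W^+$ is parallel, and then quotes \cite{CW} and \cite{WWW}. Most of the work lies in these two results. The first rests on an analysis of the Cotton tensor and of the level sets of $f$, on real analyticity, and on the classification of locally conformally flat solitons. The second also requires a positivity theorem for a quartic polynomial in the curvature. Variants of \eqref{pinch} have since been studied in \cite{CRT,CRW}, and the recent extension to $\rho$-Einstein solitons in \cite{Belo} still concludes by quoting \cite{WWW}.

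We avoid all of this by keeping the equation for the \emph{tensor} $W^+$, rather than only the one for its norm. When $W^+\equiv0$ the latter says nothing, but the former says that three eigenvalues of the Ricci tensor coincide. For such a Ricci tensor, the reaction term in the equation for $|Ric/R|^2$ is a perfect square, whatever $W^-$ may be. The Liouville lemma that made $W^+$ parallel therefore makes $Ric/R$ parallel too. When $W^+$ is parallel and nonzero, the metric is locally K\"ahler, and the plane spanned by $\nabla f$ and $J\nabla f$ is seen at once to be parallel. In both cases $\nabla Ric=0$, and de Rham's theorem finishes the proof.

\begin{remark}
Apart from textbook Riemannian geometry, we quote only Hamilton's identities, the nonnegativity of the scalar curvature $R$, and the finiteness of the weighted volume. Since Steps 2--4 below use only $\nabla W^+=0$, they also reprove that a complete half conformally flat shrinking soliton satisfies (i) or (ii). We do not reprove the theorem of \cite{WWW} in its full generality, nor the curvature estimates of \cite{CRZ}, which are independent of Theorem \ref{main}.
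\end{remark}

\begin{remark}
Several ingredients are borrowed. Step 1 is the argument of \cite{CRZ}, applied to $W^+$ in place of $|W^+|$. The idea of reading Ricci multiplicities from the equation of a vanishing Weyl tensor is due to Catino and Mantegazza \cite[Corollary 1.2]{CM}, who assume $W=0$ along a Ricci flow. Chen and Wang \cite{CW} obtained the same multiplicities for $W^+=0$ from the Cotton tensor. The quotient $Ric/R$ goes back to Hamilton \cite{Ham82}. Such quotients, and the weight $R^2e^{-f}$, were used on solitons in \cite{NW,PW,Catino,WWW}, and a related analysis of Hamilton's curvature blocks under positive isotropic curvature appears in \cite{LNW}. K\"ahler solitons of constant scalar curvature were classified in \cite{WWW,FG}, and Step 3 finds the Ricci eigenvalues as in \cite{WWW}. Our contribution is the direct passage from $\nabla W^+=0$ to $\nabla Ric=0$, chiefly Step 2, in which we never need to prove that $W^-$ vanishes.
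\end{remark}

Section \ref{background} fixes the conventions and proves three short lemmas. Theorem \ref{main} is proved in Section \ref{proofsec}.

\section{Background}\label{background}

Throughout, $(M^4,g,f)$ is a complete oriented gradient shrinking Ricci soliton. Our conventions are those of \cite{CRZ}. In an orthonormal frame, $R_{ijij}$ is a sectional curvature. A tensor $S$ of curvature type acts on $\Lambda^2=\Lambda^+\oplus\Lambda^-$ by $(S\omega)_{ij}=\frac12S_{ijkl}\omega_{kl}$, and $S^\pm$ are its diagonal blocks. Symmetric endomorphisms of $\Lambda^\pm$ or of $TM$ are paired by $\langle S,T\rangle=\tr(ST)$. We abbreviate
$$Q=(\Rico\odot\Rico)^+,\quad\text{where}\quad(\Rico\odot\Rico)_{ijkl}=2(\mathring R_{ik}\mathring R_{jl}-\mathring R_{il}\mathring R_{jk}).$$
The curvature operator has the block form
$$Rm=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad A=W^++\frac R{12}I,$$
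where $B:\Lambda^-\to\Lambda^+$ is the restriction of $\frac12\Rico\odot g$.

For a smooth function $h$, write $\Delta_h=\Delta-\nabla_{\nabla h}$. After a constant is added to $f$, Hamilton's identities read
\begin{align}
\nabla R&=2Ric(\nabla f),\qquad R+|\nabla f|^2=f,\label{first}\\
\Delta_fR&=R-2|Ric|^2,\label{eqR}\\
\Delta_fR_{ij}&=R_{ij}-2R_{ikjl}R_{kl},\label{eqRic}\\
\Delta_fA&=A-2\big(A^2+2A^\#+BB^t\big),\label{eqA}
\end{align}
where $A^\#$ is the cofactor matrix of $A$; see \cite{Ham95} and \cite[Lemma 2.1]{PW}. Equation \eqref{eqA} is the upper left block of $\Delta_fRm=Rm-2(Rm^2+Rm^\#)$, as computed in \cite[\S6]{Ham86}. (Hamilton's curvature operator is twice ours.) Every complete gradient shrinking Ricci soliton also satisfies
\begin{equation}\label{global}
R\geq0\qquad\text{and}\qquad\int_Me^{-f}dV<\infty,
\end{equation}
by Chen \cite{Chen} and by Morgan \cite{Morgan} and Wei--Wylie \cite{WW}, respectively.

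We first extract the trace-free part of \eqref{eqA}. Paired with $W^+$, it gives the Weitzenb\"ock formula of \cite{CT,Wu}.

\begin{lemma}\label{lemW}
Let $a_1,\dots,a_4$ be the eigenvalues of $\Rico$ at a point, listed in any order. In a suitable orthonormal basis of $\Lambda^+$,
\begin{equation}\label{Q}
Q=\diag(a_1a_2+a_3a_4,\ a_1a_3+a_2a_4,\ a_1a_4+a_2a_3).
\end{equation}
Moreover, with the subscript $0$ denoting the trace-free part,
\begin{equation}\label{eqW}
\Delta_fW^+=W^+-\Big(6(W^+)^2+\frac12Q\Big)_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose a corresponding oriented orthonormal eigenbasis $e_1,\dots,e_4$. The operators $\Rico\odot\Rico$ and $\frac12\Rico\odot g$ multiply $e^i\wedge e^j$ by $2a_ia_j$ and $\frac12(a_i+a_j)$, respectively. Use the bases of $\Lambda^\pm$ obtained by normalizing
$$e^1\wedge e^2\pm e^3\wedge e^4,\qquad e^1\wedge e^3\pm e^4\wedge e^2,\qquad e^1\wedge e^4\pm e^2\wedge e^3.$$
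Since $\sum a_i=0$, we obtain \eqref{Q} and $B=\frac12\diag(a_1+a_2,\,a_1+a_3,\,a_1+a_4)$. Now
$$(a_1+a_2)^2=\tfrac12(a_1+a_2)^2+\tfrac12(a_3+a_4)^2=\tfrac12|\Rico|^2+a_1a_2+a_3a_4,$$
and likewise for the other two entries. Hence $(BB^t)_0=\frac14Q_0$.

By the Cayley--Hamilton theorem, $A^\#$ differs from $A^2-(\tr A)A$ by a multiple of $I$. As $\tr A=R/4$, this gives
$$(A^2+2A^\#)_0=\Big(3A^2-\frac R2A\Big)_0=3\big((W^+)^2\big)_0.$$
Thus \eqref{eqW} is the trace-free part of \eqref{eqA}.
\end{proof}

\begin{example}
On $\mathbb{S}^2(\sqrt2)\times\mathbb{R}^2$ we have $W^+=\diag(\frac16,-\frac1{12},-\frac1{12})$ and $Q=\diag(\frac18,-\frac18,-\frac18)$. Both sides of \eqref{eqW} vanish, and both sides of \eqref{pinch} equal $\frac1{48}$, in agreement with the normalization in \cite[Example 1]{CRZ}.
\end{example}

For the next two lemmas, fix $p\in M$. For $r\geq1$, let $\varphi$ be a Lipschitz function with $0\leq\varphi\leq1$ and $|\nabla\varphi|\leq1/r$ that equals $1$ on $B_p(r)$ and vanishes outside $B_p(2r)$. The first lemma is a tensor form of Yau's $L^2$ Liouville theorem \cite{Yau}; compare \cite{Naber,PW}.

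\begin{lemma}\label{liouville}
Let $h$ be a smooth function and $T$ a smooth tensor field on $M$. If $\langle T,\Delta_hT\rangle\geq0$ and $\int_M|T|^2e^{-h}dV<\infty$, then $\nabla T=0$.
\end{lemma}

\begin{proof}
Integrate the identity $|\nabla(\varphi T)|^2=\langle\nabla(\varphi^2T),\nabla T\rangle+|\nabla\varphi|^2|T|^2$ by parts:
\begin{align*}
\int_{B_p(r)}|\nabla T|^2e^{-h}dV&\leq\int_M\Big(|\nabla\varphi|^2|T|^2-\varphi^2\langle T,\Delta_hT\rangle\Big)e^{-h}dV\\
&\leq\frac1{r^2}\int_M|T|^2e^{-h}dV.
\end{align*}
Now let $r\to\infty$.
\end{proof}

The second is due to Munteanu and Sesum \cite{MS}. We include the cut-off argument.

\begin{lemma}\label{L2}
We have $\int_M|Ric|^2e^{-f}dV<\infty$.
\end{lemma}

\begin{proof}
By \eqref{first} and $R\geq0$, we have $|\nabla f|^2\leq f$. So $\sqrt{f+1}$ is Lipschitz, $|\nabla f|$ grows at most linearly, and $|\nabla f||\nabla\varphi|$ is bounded independently of $r$. Multiply \eqref{eqR} by $\varphi^2e^{-f}$, integrate by parts, and use \eqref{first} and $R\leq2|Ric|$. With $c$ independent of $r$, we get
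\begin{align*}
2\int_M\varphi^2|Ric|^2e^{-f}dV&=\int_M\big(\varphi^2R+4\varphi\,Ric(\nabla f,\nabla\varphi)\big)e^{-f}dV\\
&\leq2c\int_M\varphi|Ric|e^{-f}dV\leq\int_M\big(\varphi^2|Ric|^2+c^2\big)e^{-f}dV.
\end{align*}
Absorb the first term on the right, let $r\to\infty$, and apply \eqref{global}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Reversing the orientation exchanges the two signs in \eqref{pinch}, so the statement to be proved is the following.

\begin{restated}
If $|W^+|^2-\sqrt6|W^+|^3\geq\frac12\langle Q,W^+\rangle$ on $M$, then $M$ is Einstein or a finite quotient of $\mathbb{R}^4$, $\mathbb{S}^3\times\mathbb{R}$ or $\mathbb{S}^2\times\mathbb{R}^2$.
\end{restated}

\begin{proof}
\textbf{Step 1: $W^+$ is parallel.} The eigenvalues $w_i$ of $W^+$ sum to zero, so the formula for the discriminant of a cubic gives
$$|W^+|^6-6\big(\tr(W^+)^3\big)^2=2\prod_{i<j}(w_i-w_j)^2\geq0.$$
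Thus $6\tr(W^+)^3\leq\sqrt6|W^+|^3$. By \eqref{eqW} and the hypothesis,
$$\langle W^+,\Delta_fW^+\rangle=|W^+|^2-6\tr(W^+)^3-\tfrac12\langle Q,W^+\rangle\geq0.$$
Each entry in \eqref{Q} has absolute value at most $\frac12|\Rico|^2$, so $|Q|\leq|Ric|^2$. The hypothesis therefore also gives
$$\sqrt6|W^+|^2\leq|W^+|+\tfrac12|Ric|^2\leq\tfrac12\big(1+|W^+|^2+|Ric|^2\big),$$
whence $|W^+|^2\leq1+|Ric|^2$. By \eqref{global} and Lemma \ref{L2}, $\int_M|W^+|^2e^{-f}dV<\infty$. Lemma \ref{liouville} yields $\nabla W^+=0$.

\medskip
\noindent\textbf{Step 2: if $W^+\equiv0$, then $\nabla Ric=0$.} In this case \eqref{eqW} says that $Q$ is a multiple of the identity. At a given point, order the eigenvalues of $\Rico$ so that $a_1\leq a_2\leq a_3\leq a_4$. Subtracting the third entry of \eqref{Q} from the first gives
$$(a_1-a_3)(a_2-a_4)=0,$$
so three of the eigenvalues coincide. At that point we may thus write
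$$Ric=\mu g+\nu\,e\otimes e,\qquad|e|=1,$$
and we put $\lambda=Ric(e,e)$. (No regularity of $\mu$, $\nu$ or $e$ is needed.) Since $Rm(e,e,e,e)=0$, expanding gives
$$|Ric|^2=\mu R+\nu\lambda,\qquad R_{ikjl}R_{ij}R_{kl}=\mu^2R+2\mu\nu\lambda.$$
Consequently
\begin{equation}\label{square}
|Ric|^4-R\,R_{ikjl}R_{ij}R_{kl}=(\nu\lambda)^2.
\end{equation}

Since $R\geq0$ and $\Delta_fR\leq R$, the strong maximum principle shows that $R\equiv0$ or $R>0$. If $R\equiv0$, then $Ric\equiv0$ by \eqref{eqR} and we are done. Otherwise set
$$T=\frac{Ric}R,\qquad h=f-2\log R.$$
The product rule gives $\Delta_fRic=R\,\Delta_hT+(\Delta_fR)\,T$. Pairing this with $R\,Ric$ and using \eqref{eqR}, \eqref{eqRic} and \eqref{square}, we find
$$R^3\langle T,\Delta_hT\rangle=R\langle Ric,\Delta_fRic\rangle-|Ric|^2\Delta_fR=2(\nu\lambda)^2\geq0.$$
Moreover, $|T|^2e^{-h}=|Ric|^2e^{-f}$ is integrable by Lemma \ref{L2}. Lemma \ref{liouville} now gives $\nabla T=0$, and hence also $\nu\lambda=0$ at every point.

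As $\tr T=1$, the eigenvalues of $T$ are $(\frac14,\frac14,\frac14,\frac14)$ if $\nu=0$, and $(0,\frac13,\frac13,\frac13)$ if $\lambda=0$. In particular, $\frac12$ is not an eigenvalue. But the contracted Bianchi identity reads
$$\tfrac12\nabla R=\operatorname{div}(RT)=T(\nabla R).$$
So $\nabla R=0$, and $Ric=RT$ is parallel.

\medskip
\noindent\textbf{Step 3: if $W^+\not\equiv0$, then $\nabla Ric=0$.} Being parallel, trace-free and nonzero, $W^+$ has a simple eigenvalue whose eigenline is a parallel subbundle of $\Lambda^+$. A local section $\omega$ of this line with length $\sqrt2$ is parallel, so it is the K\"ahler form of a local parallel complex structure $J$. The curvature operator then takes values in the $(1,1)$-forms $\mathbb{R}\omega\oplus\Lambda^-$. Hence $A$ has eigenvalues $(R/4,0,0)$, which gives the familiar relation $|W^+|^2=R^2/24$ (cf.\ \cite{Der}). Thus $R$ is a nonzero constant, and $Ric(\nabla f)=0$ by \eqref{first}.

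On the open set where $\nabla f\neq0$, let $V$ be the plane spanned by $\nabla f$ and $J\nabla f$. Since $Ric$ commutes with $J$, it vanishes on $V$ and equals $R/2$ times the identity on $V^\perp$. Then \eqref{eqR} becomes $0=R-R^2$, so $R=1$. By \eqref{soliton}, $Hess\,f$ is therefore one half of the orthogonal projection onto $V$. For every vector $Y$, it follows that
$$\nabla_Y\nabla f\in V\qquad\text{and}\qquad\nabla_Y(J\nabla f)=J\nabla_Y\nabla f\in V.$$
So $V$ is parallel. Hence so is $Ric$, which is one half of the projection onto $V^\perp$.

In the interior of $\{\nabla f=0\}$ we have $Ric=\frac12g$. Thus $\nabla Ric=0$ on a dense set, and by continuity on all of $M$.

\medskip
\noindent\textbf{Step 4: the splitting.} In both cases $Ric$ is parallel, so $R$ is constant and $Ric(\nabla f)=0$. Differentiating this and using \eqref{soliton}, we get $Ric\circ(\frac12I-Ric)=0$. By de Rham's theorem, the universal cover is a product
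$$\widetilde M=N^k\times F^{4-k},\qquad Ric_N=\tfrac12g_N,\qquad Ric_F=0,$$
and $k\neq1$ because a curve is flat.

If $k=4$, then $M$ is Einstein. If $k=0$, then $M$ is Ricci flat, hence also Einstein. In fact it is then the Gaussian soliton, since a complete manifold carrying a function with $Hess\,f=\frac12g$ is Euclidean \cite{Tashiro}. If $k=2$ or $3$, both factors are Einstein of dimension at most three, so they have constant curvature and $\widetilde M=\mathbb{S}^k\times\mathbb{R}^{4-k}$.

Finally, $\widetilde M$ is itself a complete shrinking soliton, and its weighted volume is $|\pi_1(M)|$ times that of $M$. By \eqref{global}, $\pi_1(M)$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Belo} S. Belo, \emph{Half-Weyl pinching and rigidity of four-dimensional gradient $\rho$-Einstein solitons}, arXiv:2612.02658.

\bibitem{CCZ} H.-D. Cao, B.-L. Chen and X.-P. Zhu, \emph{Recent developments on Hamilton's Ricci flow}, Surv. Differ. Geom. \textbf{12}, Int. Press, 2008, 47--112.

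\bibitem{CC} H.-D. Cao and Q. Chen, \emph{On Bach-flat gradient shrinking Ricci solitons}, Duke Math. J. \textbf{162} (2013), 1149--1169.

\bibitem{CRZ} H.-D. Cao, E. Ribeiro Jr and D. Zhou, \emph{Four-dimensional complete gradient shrinking Ricci solitons}, J. Reine Angew. Math. \textbf{778} (2021), 127--144; arXiv:2006.13066.

\bibitem{CRT} X. Cao, E. Ribeiro Jr and H. Tran, \emph{Rigidity of four-dimensional K\"ahler-Ricci solitons}, Comm. Anal. Geom. \textbf{34} (2026), 89--114.

\bibitem{CRW} X. Cao, E. Ribeiro Jr and H. Wondo, \emph{Gradient shrinking Ricci solitons and modified sectional curvature}, Adv. Math. \textbf{502} (2026), 111155.

\bibitem{CT} X. Cao and H. Tran, \emph{The Weyl tensor of gradient Ricci solitons}, Geom. Topol. \textbf{20} (2016), 389--436.

\bibitem{Catino} G. Catino, \emph{Complete gradient shrinking Ricci solitons with pinched curvature}, Math. Ann. \textbf{355} (2013), 629--635.

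\bibitem{CM} G. Catino and C. Mantegazza, \emph{The evolution of the Weyl tensor under the Ricci flow}, Ann. Inst. Fourier \textbf{61} (2011), 1407--1435; arXiv:0910.4761.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{CW} X. Chen and Y. Wang, \emph{On four-dimensional anti-self-dual gradient Ricci solitons}, J. Geom. Anal. \textbf{25} (2015), 1335--1343.

\bibitem{Der} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{ELM} M. Eminenti, G. La Nave and C. Mantegazza, \emph{Ricci solitons: the equation point of view}, Manuscripta Math. \textbf{127} (2008), 345--367.

\bibitem{FG} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. \textbf{144} (2016), 369--378.

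\bibitem{Ham82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Ham86} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{Ham95} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surv. Differ. Geom. \textbf{2}, Int. Press, 1995, 7--136.

\bibitem{LNW} X. Li, L. Ni and K. Wang, \emph{Four-dimensional gradient shrinking solitons with positive isotropic curvature}, Int. Math. Res. Not. (2018), 949--959.

\bibitem{Morgan} F. Morgan, \emph{Manifolds with density}, Notices Amer. Math. Soc. \textbf{52} (2005), 853--858.

\bibitem{MS} O. Munteanu and N. Sesum, \emph{On gradient Ricci solitons}, J. Geom. Anal. \textbf{23} (2013), 539--561.

\bibitem{Naber} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

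\bibitem{NW} L. Ni and N. Wallach, \emph{On a classification of gradient shrinking solitons}, Math. Res. Lett. \textbf{15} (2008), 941--955.

\bibitem{PW} P. Petersen and W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. \textbf{14} (2010), 2277--2300.

\bibitem{Tashiro} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem{WWW} J.-Y. Wu, P. Wu and W. Wylie, \emph{Gradient shrinking Ricci solitons of half harmonic Weyl curvature}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 141.

\bibitem{Wu} P. Wu, \emph{A Weitzenb\"ock formula for canonical metrics on four-manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1079--1096.

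\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\bibitem{Zhang} Z.-H. Zhang, \emph{Gradient shrinking solitons with vanishing Weyl tensor}, Pacific J. Math. \textbf{242} (2009), 189--200.

\end{thebibliography}

\end{document}
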